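\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator\dist{dist}
\DeclareMathOperator\re{Re}
\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\R{\mathbb{R}}
\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\A{\mathcal{A}}
\def\Ex{\mathcal{E}}
\def\F{\mathfrak{F}}
\def\ep{\varepsilon}
\def\la{\lambda}

\begin{document}

\title{Polynomial approximation and the moment problem on the path space of geometric Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the polynomials in the path of a geometric Brownian motion, or equivalently the linear functionals of its signature, are not dense in any $L^p$, $p\ge1$. In particular, the process is determined neither by its mixed moments nor by its expected signature, even among equivalent laws. In $L^2$ we compute the projection onto the polynomials exactly. The relative squared error of an exponential functional is the explosion probability of a birth process with quadratic rates, and this gives the sharp small variance error for a call option. Density also fails for stochastic volatility models and for the stochastic heat equation. For the diffusions $dS=S^\gamma dW$, $1/2\le\gamma\le1$, it holds if and only if $\gamma<1$.
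\end{abstract}

\section{Introduction}

A polynomial in the path of a stochastic process $S=(S_t)_{0\le t\le T}$ is a finite linear combination of the monomials
\begin{equation}\label{monomial}
 S_{t_1}S_{t_2}\cdots S_{t_n},\qquad n\ge0,\quad t_1,\dots,t_n\in[0,T].
\end{equation}
We write $\P$ for the space of these polynomials and $\P_n$ for those of degree at most $n$. Their expectations are the mixed moments of $S$. As on the real line, there are two basic questions. Is $\P$ dense in the space $L^p$ of functionals of $S$? Do the mixed moments determine the law of $S$?

These questions are usually stated for the signature, which is the collection of iterated Stratonovich integrals of the path $(t,S_t)$. Chevyrev and Lyons \cite{CL} proved that an expected signature with infinite radius of convergence determines the law of the signature. Under an infinite radius assumption, Chevyrev, Ferrucci, Lee, Lyons, Oberhauser and Tapia \cite{CFLLOT} recently proved that the linear functionals of the signature are dense in $L^p$, and they studied the resulting orthogonal polynomials on path space. Ceylan and Pr\"omel \cite{CP} obtained density under an integrability condition, which they verified for Gaussian processes. Integrability conditions can be avoided by applying a nonlinear normalization to the signature \cite{CO,BPS}, but the normalized functionals are no longer polynomials.

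An infinite radius of convergence forces $S_T$ to have exponential moments. Hence these results leave open the geometric Brownian motion
\begin{equation}\label{gbm}
 S_t=S_0\exp(\sigma W_t+\mu t),\qquad S_0,\sigma>0.
\end{equation}
This is the Black--Scholes model, and so it is the first test case for the pricing and hedging of options by signature payoffs proposed by Lyons, Nejad and Perez Arribas \cite{LNP}. To our knowledge, neither question has been answered for it.

The lognormal law of the single variable $S_T$ is indeterminate, as was shown by Stieltjes \cite{Sti} and Heyde \cite{Hey}. This does not decide the problem on path space, where there are many more polynomials. We shall see that no nonzero function of finitely many values of \eqref{gbm} is orthogonal to $\P$, so Stieltjes' perturbation of the density does not preserve the mixed moments. We shall also meet diffusions with tails as heavy as $\exp(-x^\delta)$, for arbitrarily small $\delta>0$, for which $\P$ is dense.

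In this paper we answer both questions for \eqref{gbm} in the negative, and we compute the defect. For example, if $v=\sigma^2T$, then for every complex number $z$
\begin{equation}\label{intro-formula}
 \frac{\inf_{P\in\P}\E|S_T^z-P|^2}{\E|S_T^z|^2}
 =\Pb\left(\sum_{k=0}^\infty\frac{E_k}{|z-k|^2}\le v\right),
\end{equation}
where $E_0,E_1,\dots$ are independent exponential variables with mean one. The series is the explosion time of a pure birth process with rates $|z-k|^2$. For a call option at the money, with $S_0=1$, the smallest possible $L^2$ error is asymptotic to $0.1045\ldots\times v^{5/4}$ as $T\to0$, however many terms of the signature are used.

The formula \eqref{intro-formula} comes from an orthogonal decomposition which resembles the Wiener--It\^o chaos, except that the Brownian motion acquires one more unit of drift at each step. The general idea of iterating a representation, and asking whether the remainder dies out, is familiar from the chaotic representation of martingales; see \'Emery \cite{Eme}. The results in $L^1$ rest on a second method, which applies the logarithmic integral of Krein \cite{Kre} along a half-line of paths. This method also covers the stochastic heat equation. Its moments are the input of the replica computations for the KPZ equation \cite{CDR,Dot}, and they are well known to grow too fast for Carleman's criterion \cite{BC}. We show that even all the space-time moments together do not determine the one-point law.

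Before going on, we record why the two formulations of the problem agree. Let $\A$ be the set of random variables which are limits of a sequence from $\P$ in every $L^p$, $p<\infty$. By H\"older's inequality, $\A$ is an algebra, and it is closed under such limits.

\begin{prop}\label{prop-sig}
Let $dS=b\,dt+s\,dW$, where $S_0$ is constant and $b,s$ are continuous adapted processes whose suprema in modulus over $[0,T]$ have all moments. Then $\P$ and the linear span of the signature of $(t,S_t)_{0\le t\le T}$ have the same closure in $L^p$, $1\le p<\infty$. Moreover, $\A$ contains the quadratic variation $[S]_t$.
\end{prop}
\begin{proof}
The trapezoidal sums for an iterated integral, and the sums of squares for $[S]_t$, converge in probability. They are bounded in every $L^p$ by the Burkholder--Davis--Gundy inequality, so they converge in every $L^p$. By induction on the number of integrations, all these variables belong to $\A$. Conversely, the span of the signature is an algebra by the product rule, and it contains $\int_0^Tq(t)S_t\,dt$ for each polynomial $q$. When $q(t)\,dt$ runs through probability measures which converge to a point mass, products of such integrals converge to \eqref{monomial}.
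\end{proof}

The rest of the paper is arranged in the following way. In Section 2 we decompose $\P$ orthogonally for geometric Brownian motion, prove \eqref{intro-formula}, and derive the small variance asymptotics. In Section 3 we prove the failure of density in $L^1$ and the indeterminacy of the moment problem, for a class of models which includes \eqref{gbm}. Section 4 treats the stochastic heat equation by the same method. In Section 5 we show that density does hold for the power diffusions below geometric Brownian motion. The last section contains some remarks. Some letters are reused from one section to the next.

\section{Geometric Brownian motion}

Deterministic factors do not change $\P$. By Brownian scaling it is therefore enough to consider
\[
 X_t=e^{W_t},\qquad 0\le t\le T,
\]
where $T$ now stands for the total variance $\sigma^2T$. In this section the scalars are complex, and $\langle F,G\rangle=\E[F\overline G]$. We denote by $\Pi$ and $\Pi_n$ the orthogonal projections onto the closures of $\P$ and $\P_n$.

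We reverse time and put $B_r=W_T-W_{T-r}$, which is again a Brownian motion. For a bounded measurable function $h:[0,T]\to\mathbb C$, let
\begin{equation}\label{exp-def}
 \Ex(h)=\exp\left(\int_0^Th\,dB-\frac12\int_0^Th^2\,dr\right),
 \quad\text{so that}\quad
 \langle\Ex(h),\Ex(g)\rangle=\exp\int_0^Th\overline g\,dr.
\end{equation}
A \emph{counting path} with $n$ jumps is a function $M(r)=\#\{k:m_k\le r\}$, where $m_1,\dots,m_n\in[0,T]$. Since $W_t=B_T-B_{T-t}$, the monomial $X_{t_1}\cdots X_{t_n}$ is a positive multiple of $\Ex(M)$ with $m_k=T-t_k$. Thus $\P_n$ is spanned by the variables $\Ex(M)$, where $M$ has at most $n$ jumps.

We first check that the problem cannot be reduced to a finite-dimensional one.

\begin{prop}\label{prop-finite}
If $F\in L^2$ depends on finitely many values of $X$ and is orthogonal to $\P$, then $F=0$.
\end{prop}
\begin{proof}
We may suppose that $F$ is a function of the increments of $B$ over consecutive intervals $J_1,\dots,J_n$ which partition $[0,T]$. Conditioning on these increments gives $\E[F\Ex(M)]=\E[F\Ex(\sum_jy_j1_{J_j})]$, where $y_j$ is the mean of $M$ over $J_j$. The right-hand side is an entire function of $y$. If $M$ has one jump in each interval, then $y$ ranges over the box $\prod_j(j-1,j)$. So the entire function vanishes identically, and $F=0$ by the uniqueness of Fourier transforms.
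\end{proof}

\subsection{Birth process method}

Let $\Delta_n(a)=\{a<r_1<\dots<r_n<T\}$ and $\Delta_n=\Delta_n(0)$, and set
\[
 \F=\bigoplus_{n=0}^\infty L^2(\Delta_n),\qquad L^2(\Delta_0)=\mathbb C.
\]
For $\mathbf r\in\Delta_n$, let $N_{\mathbf r}$ be the counting path with jumps $r_1,\dots,r_n$. To a bounded function $h$ we attach the sequence $u^h=(u_n^h)_{n\ge0}$ given by $u_0^h=1$ and
\begin{equation}\label{u-def}
 u_n^h(\mathbf r)=\prod_{k=1}^n\bigl(h(r_k)-k+1\bigr)\,
 \exp\int_0^T\Bigl(hN_{\mathbf r}-\frac12N_{\mathbf r}^2\Bigr)dr.
\end{equation}
Given two bounded functions $h$ and $g$, define the rates
\begin{equation}\label{rates}
 \la_k(r)=(h(r)-k)\bigl(\overline{g(r)}-k\bigr),\qquad k\ge0,
\end{equation}
and let $p_n$ be the solution of
\begin{equation}\label{forward}
 p_n'=\la_{n-1}p_{n-1}-\la_np_n,\qquad p_n(0)=\delta_{n0},
\end{equation}
where the first term on the right is absent for $n=0$. If $g=h$, then $p_n(r)$ is the probability that a pure birth process, started from $0$ with rates $|h(r)-k|^2$, is in the state $n$ at time $r$; see \cite[Ch. XVII]{Fel}.

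\begin{lem}\label{lem-gram}
For bounded $h$ and $g$ we have
\begin{equation}\label{gram}
 \langle u_n^h,u_n^g\rangle_{L^2(\Delta_n)}=\langle\Ex(h),\Ex(g)\rangle\,p_n(T),
\end{equation}
and $u^h\in\F$. If $M$ is a counting path with $n$ jumps, then $u_j^M=0$ for $j>n$, and
\begin{equation}\label{gram-M}
 \langle u^h,u^M\rangle_\F=\langle\Ex(h),\Ex(M)\rangle.
\end{equation}
\end{lem}
\begin{proof}
Solving \eqref{forward} step by step gives
\begin{equation}\label{pn}
 p_n(r)=\int_{0<r_1<\dots<r_n<r}\ \prod_{k=1}^n\la_{k-1}(r_k)\,
 \exp\left(-\int_0^r\la_{N_{\mathbf r}(s)}(s)\,ds\right)d\mathbf r.
\end{equation}
Since $(h+\overline g)N-N^2=h\overline g-(h-N)(\overline g-N)$, the formula \eqref{gram} follows from \eqref{exp-def}, \eqref{u-def} and \eqref{pn}. Adding the equations \eqref{forward}, we obtain
\begin{equation}\label{telescope}
 \sum_{j=0}^np_j(T)=1-\int_0^T\la_n(r)p_n(r)\,dr.
\end{equation}
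For $g=h$ this sum is at most one, so $u^h\in\F$.

Now let $g=M$, and suppose that $\prod_{k=1}^j(M(r_k)-k+1)\ne0$ for some $r_1<\dots<r_j$. We claim that $M(r_k)\ge k$ for each $k$. This is clear for $k=1$. If it holds for $k-1$, then $M(r_k)\ge M(r_{k-1})\ge k-1$, and the value $k-1$ is excluded. The claim shows that $j\le n$. Hence $u_j^M=0$ for $j>n$. Taking $j=n+1$ and $r_{n+1}=r$, we also see from \eqref{pn} that $\la_np_n=0$. Thus \eqref{gram-M} follows from \eqref{gram} and \eqref{telescope}.
\end{proof}

\begin{lem}\label{lem-total}
Let $0\le a<T$ and $\varphi\in L^2(\Delta_n(a))$. If $\int_{\Delta_n(a)}\varphi\,u_n^M=0$ for every counting path $M$ with $n$ jumps at rational points of $(a,T)$, then $\varphi=0$.
\end{lem}
\begin{proof}
We use induction on $n$, for all $a$ at once. The case $n=0$ is trivial. Separating the first variable in \eqref{u-def}, we find
\begin{equation}\label{u-recur}
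 u_n^h(\rho,\mathbf r')=h(\rho)\exp\left(\int_\rho^T\Bigl(h-\frac12\Bigr)dr\right)u_{n-1}^{h-1}(\mathbf r'),
 \qquad \mathbf r'\in\Delta_{n-1}(\rho).
\end{equation}
This expression depends only on the restriction of $h$ to $[\rho,T]$.

Fix a counting path $M'$ with $n-1$ jumps at rational points of $(a,T)$. Let $b$ be its first jump, with $b=T$ if $n=1$. For rational numbers $m_1<m_2$ in $(a,b)$, put $M_i=1_{[m_i,T]}+M'$. By \eqref{u-recur},
\[
 \bigl(u_n^{M_1}-u_n^{M_2}\bigr)(\rho,\mathbf r')
 =1_{[m_1,m_2)}(\rho)\exp\left(\int_\rho^T\Bigl(M'+\frac12\Bigr)dr\right)u_{n-1}^{M'}(\mathbf r').
\]
We integrate this against $\varphi$ and vary $m_1$ and $m_2$. It follows that
\[
 \int_{\Delta_{n-1}(\rho)}\varphi(\rho,\mathbf r')\,u_{n-1}^{M'}(\mathbf r')\,d\mathbf r'=0
\]
for almost every $\rho\in(a,b)$. There are only countably many choices of $M'$. So, for almost every $\rho\in(a,T)$, the last identity holds for all $M'$ with rational jumps in $(\rho,T)$. The induction hypothesis gives $\varphi(\rho,\cdot)=0$.
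\end{proof}

\subsection{Determination of the projection}

The two lemmas give the orthogonal decomposition of $\P$ by degree.

\begin{thm}\label{thm-main}
The assignment $\Ex(M)\mapsto u^M$, where $M$ runs through the counting paths, extends to a unitary map $U$ from the $L^2$ closure of $\P$ onto $\F$. It carries the closure of $\P_n$ onto $\bigoplus_{j\le n}L^2(\Delta_j)$, and
\begin{equation}\label{U-proj}
 U\Pi\,\Ex(h)=u^h
\end{equation}
for every bounded $h$. If $(\mathcal N_r)$ is the pure birth process with rates $|h(r)-k|^2$, started from $0$ and set equal to $\infty$ after its explosion, then
\begin{equation}\label{dist-main}
 \frac{\dist(\Ex(h),\P_n)^2}{\|\Ex(h)\|^2}=\Pb(\mathcal N_T>n),\qquad
 \frac{\dist(\Ex(h),\P)^2}{\|\Ex(h)\|^2}=\Pb(\mathcal N_T=\infty).
\end{equation}
\end{thm}
\begin{proof}
By \eqref{gram-M}, with $h$ also a counting path, the assignment preserves inner products. So it extends to an isometry $U$, which maps $\P_n$ into $\bigoplus_{j\le n}L^2(\Delta_j)$. Suppose that $(\varphi_0,\dots,\varphi_n)$ is orthogonal to $U\P_n$. Testing against paths with $0,1,\dots,n$ jumps in turn, we obtain $\varphi_0=0,\dots,\varphi_n=0$ from Lemma \ref{lem-total}. This identifies the image of the closure of $\P_n$, and shows that $U$ is onto.

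Again by \eqref{gram-M}, we have $\langle u^h,UP\rangle=\langle\Ex(h),P\rangle=\langle U\Pi\Ex(h),UP\rangle$ for all $P\in\P$. Since $U\P$ is dense, \eqref{U-proj} follows. Combining it with \eqref{gram} yields
\begin{equation}\label{kernel-n}
 \langle\Pi_n\Ex(h),\Ex(g)\rangle=\langle\Ex(h),\Ex(g)\rangle\sum_{j=0}^np_j(T).
\end{equation}
The case $g=h$ is the first formula in \eqref{dist-main}. The second follows on letting $n\to\infty$.
\end{proof}

For a constant $z$ we have $X_T^z=e^{z^2T/2}\Ex(z)$, and the rates do not depend on time.

\begin{cor}\label{cor-power}
Let $\zeta_z=\sum_{k\ge0}E_k/|z-k|^2$, with $1/0=\infty$. Then
\begin{equation}\label{dist-power}
 \dist(X_T^z,\P)^2=\E|X_T^z|^2\ \Pb(\zeta_z\le T).
\end{equation}
This is positive for every $T>0$, unless $z$ is a nonnegative integer. In particular,
\begin{equation}\label{theta}
 \dist(X_T^{-1},\P)^2=e^{2T}\sum_{k=-\infty}^\infty(-1)^ke^{-k^2T}.
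\end{equation}
\end{cor}
\begin{proof}
The holding time in the state $k$ is $E_k/|z-k|^2$, which gives \eqref{dist-power}. If no rate vanishes, then $\E\zeta_z<\infty$. A sufficiently remote tail of the series is then less than $T/2$ with positive probability. The same holds, independently, for the finitely many remaining terms. Finally,
\[
 \int_0^\infty e^{-sT}\,\Pb(\zeta_{-1}\le T)\,dT=\frac1s\prod_{k=1}^\infty\frac{k^2}{k^2+s}
 =\frac{\pi}{\sqrt s\sinh\pi\sqrt s}=\sum_{k=-\infty}^\infty\frac{(-1)^k}{s+k^2},
\]
and inversion gives \eqref{theta}. This law of $\zeta_{-1}$ is classical; see \cite{BPY}.
\end{proof}

The distance for a superposition of powers is obtained by integrating the following kernel.

\begin{cor}
For $z,z'\in\mathbb C$, define $\Theta(T)$ by $\langle(I-\Pi)X_T^z,X_T^{z'}\rangle=e^{(z+\overline{z'})^2T/2}\,\Theta(T)$. Then, for $s>|z-z'|^2/2$,
\[
 \int_0^\infty e^{-sT}\Theta(T)\,dT=\frac1s\,\frac{\Gamma(-a)\Gamma(-b)}{\Gamma(-z)\Gamma(-\overline{z'})},
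\]
where $a+b=z+\overline{z'}$ and $ab=z\overline{z'}+s$.
\end{cor}
\begin{proof}
Define $\Theta_n$ in the same way with $\Pi_n$ in place of $\Pi$. By \eqref{telescope} and \eqref{kernel-n}, $\Theta_n(T)=\la_n\int_0^Tp_n\,dr$, where $\la_k=(k-z)(k-\overline{z'})$ has real part at least $-|z-z'|^2/4$. By \eqref{forward}, its Laplace transform is $s^{-1}\prod_{k\le n}\la_k/(\la_k+s)$. The Cauchy--Schwarz inequality gives $|\Theta_n(T)|\le e^{|z-z'|^2T/2}$, so we may let $n\to\infty$. Since $\la_k+s=(k-a)(k-b)$, Euler's product for the gamma function gives the result.
\end{proof}

\subsection{Small variance asymptotics}

When $T$ is small, the probability in \eqref{dist-power} passes abruptly from $0$ to $1$ at the frequency $\pi/(2T)$.

\begin{prop}\label{prop-cutoff}
Let $0<\ep<1$ and $z=\frac12+i\xi$. There is $c>0$ such that, for all small $T$,
\begin{align*}
 \|(I-\Pi)X_T^z\|&\le e^{-c/T}\qquad\text{if }|\xi|\le(1-\ep)\frac{\pi}{2T},\\
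 \|\Pi X_T^z\|&\le e^{-c/T}\qquad\text{if }|\xi|\ge(1+\ep)\frac{\pi}{2T}.
\end{align*}
\end{prop}
\begin{proof}
Here $\|X_T^z\|^2=e^{T/2}$ and $\la_k=\xi^2+(k-\frac12)^2$. Since $\zeta_z$ decreases with $|\xi|$, it suffices to consider $\xi=(1\pm\ep)\pi/(2T)$. Comparison with an integral gives
\[
 m:=\E\zeta_z=\sum_{k\ge0}\frac1{\la_k}=\frac\pi{2\xi}+O(\xi^{-2})=\frac{T}{1\pm\ep}+O(T^2).
\]
We have $-x-\log(1-x)\le x^2$ for $|x|\le\frac12$. Hence, for $|\theta|\le\xi^2/2$,
\[
 \log\E e^{\theta(\zeta_z-m)}\le\theta^2\sum_{k\ge0}\la_k^{-2}\le\theta^2m/\xi^2.
\]
With $\delta=\ep/3$ and $\theta=\pm\delta\xi^2/2$, Markov's inequality gives
\[
 \Pb(|\zeta_z-m|\ge\delta m)\le2\exp(-\delta^2m\xi^2/4).
\]
As $m\xi^2$ is of order $1/T$, both bounds follow from \eqref{dist-power}.
\end{proof}

We can now find the error for a call option.

\begin{thm}\label{thm-call}
Let $T\to0$, and let the strike $K>0$ vary in such a way that $T^{-1/2}\log K\to\kappa\in\R$. Then
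\begin{equation}\label{call}
 \inf_{P\in\P}\E\bigl|(X_T-K)^+-P\bigr|^2\sim\frac{4\sqrt{2\pi}}{3\pi^5}\,e^{-\kappa^2/2}\,T^{5/2}.
\end{equation}
\end{thm}
\begin{proof}
Since $X_T\in\P$, we may replace the call by $F=\min(X_T,K)$. The Fourier transform of $e^{-|x|/2}$ gives
\[
 F=\int_\R a(\xi)e_\xi\,d\xi,\qquad a(\xi)=\frac1{2\pi(\xi^2+\frac14)},\qquad e_\xi=K^{\frac12-i\xi}X_T^{\frac12+i\xi}.
\]
The integral converges absolutely in $L^2$, and $\int a=1$. Moreover, $\langle e_\xi,e_\eta\rangle=G(\xi-\eta)$, where
\[
 G(u)=Ke^{T/2}\exp\bigl(iu(T-\log K)-Tu^2/2\bigr).
\]
As $T\to0$, we have
\begin{equation}\label{G-int}
 \int_\R|G|\,du\sim\sqrt{2\pi/T},\qquad \int_\R G\,du\sim\sqrt{2\pi/T}\;e^{-\kappa^2/2}.
\end{equation}

Fix $0<\ep<\frac12$ and put $c_\pm=(1\pm\ep)\pi/2$. Write $F=F_1+F_2+F_3$ according to the ranges $T|\xi|\le c_-$, $c_-<T|\xi|<c_+$ and $T|\xi|\ge c_+$. By Proposition \ref{prop-cutoff}, both $\|(I-\Pi)F_1\|$ and $\|\Pi F_3\|$ are $O(e^{-c/T})$. Young's inequality and \eqref{G-int} give
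\[
 \|F_2\|^2\le\int_\R|G|\,du\int_{c_-<T|\xi|<c_+}a(\xi)^2\,d\xi\le C\ep T^{5/2},
\]
with $C$ independent of $\ep$. Therefore
\begin{equation}\label{reduce}
 \bigl|\,\|(I-\Pi)F\|-\|F_3\|\,\bigr|\le(C\ep)^{1/2}T^{5/4}+O(e^{-c/T}).
\end{equation}
To evaluate $\|F_3\|$, set $b_T(s)=T^{-2}a(s/T)1_{\{|s|\ge c_+\}}$ and $G_T(s)=T^{-1/2}G(s/T)$. Then
\[
 \|F_3\|^2=T^{5/2}\iint b_T(s)b_T(s')G_T(s-s')\,ds\,ds'.
\]
The functions $b_T$ converge in $L^2(\R)$ to $(2\pi s^2)^{-1}1_{\{|s|\ge c_+\}}$, whose squared norm is $(6\pi^2c_+^3)^{-1}$. By \eqref{G-int}, the kernels $G_T$ are bounded in $L^1(\R)$ and their integrals tend to $\sqrt{2\pi}e^{-\kappa^2/2}$. Their mass concentrates at the origin. Hence
\[
 \lim_{T\to0}T^{-5/2}\|F_3\|^2=\frac{\sqrt{2\pi}\,e^{-\kappa^2/2}}{6\pi^2c_+^3}.
\]
We insert this in \eqref{reduce} and let $\ep\to0$ to obtain \eqref{call}.
\end{proof}

\begin{rmk}
By Proposition \ref{prop-sig}, the infimum in \eqref{call} is also the best mean square error over all linear functionals of the signature. Adjoining It\^o integrals or the quadratic variation does not lower it, since they belong to $\A$.
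\end{rmk}

\section{Lognormal and stochastic volatility models}

To produce a second law with the same moments, we look for a bounded variable orthogonal to $\P$. Equivalently, we must show that density fails in $L^1$; this link between $L^1$ density and the moment problem goes back to Naimark and Douglas \cite{Dou}. From now on the scalars are real, unless complex powers are displayed.

\subsection{Krein's condition along a half-line of paths}

We use the Smirnov class $N^+$ of the unit disc. It is an algebra which contains $H^1$, the outer functions and their reciprocals. A function in $N^+$ whose boundary values are in $L^p$, $1\le p\le\infty$, belongs to $H^p$; see \cite[Ch. 2]{Dur}. The next lemma is a form of Krein's theorem \cite{Kre}. Let
\[
 dm(w)=\frac{dw}{\pi\sqrt w\,(1+w)},\qquad w>0.
\]

\begin{lem}\label{lem-krein}
Let $V\in L^1(m)$ be real and let $\phi$ be a bounded real function on $(0,\infty)$. If there are polynomials $q_n$ with $\int|q_n-\phi|e^{-V}dm\to0$, then $\phi$ is constant almost everywhere.
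\end{lem}
\begin{proof}
Replacing $V$ by its positive part, we may assume that $V\ge0$. The map $w(\zeta)=-(1+\zeta)^2/(1-\zeta)^2$ carries the normalized arc length on the unit circle to $m$. Let $O$ be the outer function with boundary modulus $e^{-V\circ w}$. Since $1-\zeta$ is outer, $(q_n\circ w)O$ belongs to $N^+$. For large $n$ its boundary values are integrable, so it belongs to $H^1$. These functions converge in $L^1$ to $(\phi\circ w)O$, which is therefore in $H^1$. Dividing by $O$, we see that $\phi\circ w$ is the boundary function of an element of $N^+$. Being bounded, it belongs to $H^\infty$. Being real, it is constant.
\end{proof}

Let $Z=(Z_i)_{i\in I}$ and $Y=(Y_i)_{i\in I}$ be continuous real processes, where $I=[0,T]$ or $I=(0,\infty)\times\R$. We call $Y$ a \emph{Krein direction} for $Z$ if there are real random variables $L_w$, $w>0$, jointly measurable with $w$, such that
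\begin{equation}\label{krein-1}
 \E\bigl[\Phi(Z+wY)e^{-L_w}\bigr]=\E\,\Phi(Z)
\end{equation}
for every $w>0$ and every Borel functional $\Phi\ge0$, and
\begin{equation}\label{krein-2}
 \int_0^\infty\E|L_w|\,dm(w)<\infty.
\end{equation}
Let $\Q$ be the space of integrable variables $\Phi(Z)$ with the following property: there are finitely many random variables $c_j$ such that, for each $w>0$, we have $\Phi(Z+wY)=\sum_jc_jw^j$ almost surely.

The space $\Q$ contains every integrable polynomial in the values of $Z$. If $Z$ and $Y$ are semimartingales, it also contains every integrable linear functional of the signature. Indeed, by \eqref{krein-1} the laws of $Z+wY$ and $Z$ are equivalent. So the functional which gives an iterated integral of $Z$ also gives that of $Z+wY$, and the latter is a polynomial in $w$ by multilinearity.

\begin{prop}\label{prop-krein}
Let $Y$ be a Krein direction for $Z$, and suppose that $Y_i>0$ almost surely for some $i\in I$. Let $f$ be a bounded Borel function such that, with positive probability, $f$ is not almost everywhere constant on $(Z_i,\infty)$. Then $f(Z_i)$ is not in the $L^1$ closure of $\Q$. Moreover, there is a probability measure $\widetilde\Pb$ on $\sigma(Z)$ such that
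\begin{equation}\label{second-law}
 \frac12\le\frac{d\widetilde\Pb}{d\Pb}\le\frac32,\qquad
 \widetilde\E\,Q=\E\,Q\quad(Q\in\Q),\qquad \widetilde\E f(Z_i)\ne\E f(Z_i).
\end{equation}
\end{prop}
\begin{proof}
Suppose that $\Phi_n(Z)\in\Q$ and $\E|\Phi_n(Z)-f(Z_i)|\le2^{-n}$ for $n\ge1$. By \eqref{krein-1} and Fubini's theorem,
\[
 \E\sum_{n\ge1}\int_0^\infty\bigl|\Phi_n(Z+wY)-f(Z_i+wY_i)\bigr|e^{-L_w}\,dm(w)\le1.
\]
Hence, almost surely, the integrals tend to zero. Almost surely, too, each $w\mapsto\Phi_n(Z+wY)$ agrees almost everywhere with a polynomial, and $w\mapsto L_w$ is in $L^1(m)$ by \eqref{krein-2}. Lemma \ref{lem-krein} shows that $w\mapsto f(Z_i+wY_i)$ is almost everywhere constant, almost surely. This contradicts the assumption on $f$.

By the Hahn--Banach theorem, there is a $\sigma(Z)$-measurable $F$ with $|F|\le\frac12$ which annihilates $\Q$ but not $f(Z_i)$. As $1\in\Q$, we may take $d\widetilde\Pb=(1+F)\,d\Pb$.
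\end{proof}

\subsection{Choice of the direction}

Consider a price process of the form
\begin{equation}\label{sv}
 S_t=D_t\exp\int_0^t\sigma_s\,dW_s,\qquad0\le t\le T.
\end{equation}
Here $D$ is a positive continuous semimartingale, $\sigma$ is continuous and adapted, $\sigma_0$ is a positive constant, and the pair $(D,\sigma)$ is independent of the Brownian motion $W$. Geometric Brownian motion is of this form. So are the Heston and rough Bergomi models with positive initial variance and correlation $|\rho|<1$: the correlated part of the noise is put into $D$.

\begin{thm}\label{thm-sv}
Let $S$ be given by \eqref{sv}, let $0<t\le T$, and let $f$ be a bounded Borel function which is not almost everywhere constant on $(0,\infty)$.
\begin{enumerate}
\item[(i)] The variable $f(S_t)$ is not an $L^1$ limit of integrable polynomials in the path of $S$, nor of integrable linear functionals of its signature. In particular, neither class is dense in any $L^p$, $p\ge1$.
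\item[(ii)] There is a law $\widetilde\Pb$, with density between $\frac12$ and $\frac32$, under which all these polynomials and functionals keep their expectations, while that of $f(S_t)$ changes.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\tau=\inf\{s:\sigma_s\le\sigma_0/2\}\wedge T$, which is positive. Put $\psi(s)=(s\wedge\tau)^3$ and $Y=\psi S$, and define
\[
 h_w(s)=\frac1{\sigma_s}\,\frac{3ws^2}{1+ws^3}\quad(s<\tau),\qquad h_w(s)=0\quad(s\ge\tau).
\]
Then
\[
 S_s+wY_s=D_s\exp\int_0^s\sigma_u\bigl(dW_u+h_w(u)\,du\bigr).
\]
The substitution $x=w^{1/3}s$ gives
\begin{equation}\label{cost}
 \int_0^Th_w^2\,ds\le\frac{36\,w^{1/3}}{\sigma_0^2}\int_0^\infty\frac{x^4\,dx}{(1+x^3)^2}=Cw^{1/3}.
\end{equation}
Set $L_w=\int_0^Th_w\,dW+\frac12\int_0^Th_w^2\,ds$. Conditionally on $(D,\sigma)$ the function $h_w$ is deterministic, so \eqref{krein-1} is the Cameron--Martin theorem. By \eqref{cost}, $\E|L_w|\le C'(w^{1/6}+w^{1/3})$, and \eqref{krein-2} follows because $\frac13<\frac12$. Thus $Y$ is a Krein direction, and $Y_t>0$. Finally, $S_t$ is conditionally lognormal with positive variance, so it takes arbitrarily small values with positive probability. Proposition \ref{prop-krein} now applies.
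\end{proof}

\begin{cor}
The law of a geometric Brownian motion on $[0,T]$ is not determined by its mixed moments, nor by its expected signature, even among equivalent laws. No call, put or digital option on $S_T$ with positive strike is an $L^1$ limit of linear functionals of the signature.
\end{cor}
\begin{proof}
All the polynomials and signature terms are integrable. Puts and digital options are bounded, and a call differs from a put by a linear function of $S_T$.
\end{proof}

\section{The stochastic heat equation}

Let $\xi$ be space-time white noise, and consider the It\^o equation
\begin{equation}\label{she}
 \partial_tZ=\tfrac12\partial_x^2Z+Z\xi,\qquad t>0,\quad x\in\R,
\end{equation}
in its mild form, with $Z(0,\cdot)=\delta_0$ or $Z(0,\cdot)=1$. Its logarithm is the solution of the KPZ equation. Denote the heat kernel by $\rho_t$, and let $\mathcal Z(t,x|s,y)$ be the solution started from $\delta_y$ at time $s$. We need the following facts from \cite{Wal,BeC,AJRS}.
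\begin{enumerate}
\item[(a)] The ratio $\mathcal Z(t,x|s,y)/\rho_{t-s}(x-y)$, set equal to one when $s=t$, has a version which is jointly continuous and strictly positive on $\{s\le t\}$. Each of its moments is bounded when $t-s$ is bounded.
\item[(b)] The field $Z$ is continuous and strictly positive for $t>0$. Each of its moments is bounded on $[t_1,t_2]\times\R$, whenever $0<t_1<t_2$.
\end{enumerate}

The direction used in Section 3 is not available here. Multiplying $Z$ by a function of time shifts the noise by a function which is constant in $x$, and hence not square integrable. Instead we add a source with compact support.

\begin{prop}\label{prop-she}
For every $t_0>0$, there is a Krein direction $Y$ for $Z$ such that $Y(t,x)>0$ for all $t>t_0$ and $x\in\R$.
\end{prop}
\begin{proof}
Let $g(t,x)=(t-t_0)^3$ on $R=[t_0,t_0+1]\times[0,1]$, and $g=0$ elsewhere. Put
\[
 Y^0(t,x)=\int_0^t\int_\R\mathcal Z(t,x|s,y)\,g(s,y)\,dy\,ds.
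\]
The integral $\int_0^1\rho_u(x-y)\,dy$ has a positive lower bound for $0<u\le1$ and $0\le x\le1$. By (a) and (b), there is a random $c>0$ such that $Y^0\ge c(t-t_0)^4$ and $Z\ge c$ on $R$. So the integrand of
\[
 A_t=\int_{t_0}^t\int_0^1g^2\,Z^{-1/3}\,(Y^0)^{-5/3}\,dx\,ds,\qquad t_0\le t\le t_0+1,
\]
is at most $c^{-2}(s-t_0)^{-2/3}$. Thus $A$ is finite, continuous and adapted. The stopping time $\tau=\inf\{t:A_t=1\}\wedge(t_0+1)$ is therefore larger than $t_0$.

Define $Y$ like $Y^0$, with $g(s,y)$ replaced by $g^\tau(s,y)=g(s,y)1_{\{s\le\tau\}}$. Then $Y$ is continuous, $0\le Y\le Y^0$, $Y=Y^0$ up to time $\tau$, and $Y>0$ for $t>t_0$. Since $g^\tau$ is predictable, the stochastic Fubini theorem shows that $Z^w=Z+wY$ is a mild solution of
\begin{equation}\label{she-w}
 \partial_tZ^w=\tfrac12\partial_x^2Z^w+Z^w\xi+wg^\tau=\tfrac12\partial_x^2Z^w+Z^w(\xi+h_w),
 \qquad h_w=\frac{wg^\tau}{Z+wY}.
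\end{equation}
From $Z+wY\ge Z^{1/6}(wY)^{5/6}$ we obtain
\begin{equation}\label{she-cost}
 \iint h_w^2\,dx\,dt\le w^{1/3}A_\tau\le w^{1/3}.
\end{equation}
Let $L_w=\iint h_w\,\xi(dt\,dx)+\frac12\iint h_w^2\,dx\,dt$, in a version measurable in $w$. By \eqref{she-cost}, $\E|L_w|\le w^{1/6}+w^{1/3}$, which gives \eqref{krein-2}.

It remains to verify \eqref{krein-1}. By \eqref{she-cost} and Girsanov's theorem, $e^{-L_w}$ is a probability density with all moments, and $\xi+h_w$ is a white noise under the measure $\Pb_w=e^{-L_w}\Pb$. Let $\widehat Z$ be the solution of \eqref{she} driven by this noise. It equals $Z^w$ up to time $t_0$. By (a), (b) and H\"older's inequality, $d(t)=\sup_x\E_w|Z^w(t,x)-\widehat Z(t,x)|^2$ is locally bounded on $[t_0,\infty)$. By \eqref{she-w} and the It\^o isometry,
\[
 d(t)\le\int_{t_0}^t\frac{d(s)}{\sqrt{4\pi(t-s)}}\,ds.
\]
Iterating this inequality gives $d=0$. Hence the law of $Z^w$ under $\Pb_w$ is the law of $Z$ under $\Pb$, which is \eqref{krein-1}.
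\end{proof}

\begin{thm}\label{thm-she}
Fix $t>0$ and $x\in\R$. The polynomials in the values of the solution of \eqref{she} are not dense in $L^1$. There is a law $\widetilde\Pb$, with density between $\frac12$ and $\frac32$, such that
\[
 \widetilde\E\prod_{k=1}^nZ(t_k,x_k)=\E\prod_{k=1}^nZ(t_k,x_k)
\]
for all $n$ and all points $(t_k,x_k)\in(0,\infty)\times\R$, while $\widetilde\E e^{-Z(t,x)}\ne\E e^{-Z(t,x)}$.
\end{thm}
\begin{proof}
Take $t_0=t/2$ in Proposition \ref{prop-she} and $f(y)=e^{-|y|}$ in Proposition \ref{prop-krein}.
\end{proof}

\section{Diffusions with constant elasticity of variance}

We now consider the diffusion
\begin{equation}\label{cev}
 dS_t=S_t^\gamma\,dW_t,\qquad S_0=1,\qquad \tfrac12\le\gamma\le1,
\end{equation}
absorbed at zero. For $\gamma<1$ we put $\delta=2-2\gamma$. Then $S^\delta$ is a multiple of a squared Bessel process, and $-\log\Pb(S_T>x)$ is of order $x^\delta$. So $S_T$ has no exponential moment when $\gamma>\frac12$, and the criterion of \cite{CFLLOT} does not apply. Nevertheless, the quadratic variation supplies enough fractional powers of $S_t$.

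\begin{lem}\label{lem-cev}
Let $\gamma<1$ and $0\le t\le T$. Suppose that $\eta\in L^q$ for some $q>1$, and that $\E[\eta P]=0$ for all $P\in\A$. Then $\E[\eta\,\varphi(S_t)]=0$ for every bounded Borel function $\varphi$.
\end{lem}
\begin{proof}
For $p\ge2$, It\^o's formula and Jensen's inequality give
\[
 \frac d{dt}\E S_t^p=\frac{p(p-1)}2\,\E S_t^{p-\delta}\le\frac{p^2}2\bigl(\E S_t^p\bigr)^{1-\delta/p}.
\]
Hence $\|S_t\|_p^\delta\le1+pT$. Put $R=S_t^\delta$ and
\[
 G(\alpha)=(1+\alpha)^{-\alpha}\,\E\bigl[\eta R^\alpha1_{\{R>0\}}\bigr],\qquad \alpha=x+iy,\quad x\ge0.
\]
This function is continuous for $x\ge0$ and holomorphic for $x>0$. By H\"older's inequality, the expectation is at most $C^{1+x}(1+x)^x$ in modulus. Since $|(1+\alpha)^\alpha|\ge(1+x)^xe^{-\pi|y|/2}$, we obtain
\begin{equation}\label{G-bound}
 |G(\alpha)|\le C^{1+x}e^{\pi|y|/2}.
\end{equation}

By Proposition \ref{prop-sig}, $\A$ contains $[S]_u=\int_0^uS_s^{2\gamma}ds$ for all $u$. Taking difference quotients, we see that it contains $S_t^{2\gamma}$. Therefore it contains
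\[
 S_t^{2(n-j)}\bigl(S_t^{2\gamma}\bigr)^j=R^{2n/\delta-j},\qquad n\ge1,\quad0\le j\le n,
\]
and $G$ vanishes at all the points $2n/\delta-j$. Every interval $[k,k+1)$ with $k$ large contains such a point: take $n=\lceil\delta k/2\rceil$ and $j=\lfloor2n/\delta-k\rfloor$, and note that $j<2/\delta\le n$.

Suppose that $G\not\equiv0$. Carleman's formula for the half-plane \cite[Ch. 1]{Boa}, together with \eqref{G-bound}, shows that the real zeros $\alpha_l$ of $G$ satisfy
\[
 \sum_{1<\alpha_l<r}\left(\frac1{\alpha_l}-\frac{\alpha_l}{r^2}\right)
 \le\frac1{2\pi}\int_1^r\left(\frac1{y^2}-\frac1{r^2}\right)\log|G(iy)G(-iy)|\,dy+O(1)
 \le\frac12\log r+O(1).
\]
But the zeros found above make the left-hand side at least $\log r-O(1)$. Hence $G\equiv0$. Its values on the imaginary axis give $\E[\eta\,\varphi(S_t)1_{\{S_t>0\}}]=0$ for all bounded $\varphi$, by the uniqueness of Fourier transforms. Since $\E\eta=0$, the indicator may be removed.
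\end{proof}

\begin{thm}
Let $1\le p<\infty$. The polynomials in the path of \eqref{cev}, or equivalently the linear functionals of its signature, are dense in $L^p$ if and only if $\gamma<1$.
\end{thm}
\begin{proof}
The case $\gamma=1$ is contained in Theorem \ref{thm-sv}. Let $\gamma<1$, and let $\eta$ be a $\sigma(S)$-measurable element of the dual of $L^p$ which annihilates $\P$, and hence $\A$. For $P\in\A$, the product $\eta P$ satisfies the assumptions of Lemma \ref{lem-cev}. Thus $\eta\,\varphi(S_t)$ annihilates $\A$ as well. Repeating the argument, we find that $\E[\eta\prod_k\varphi_k(S_{t_k})]=0$ for all finite families of times $t_k$ and bounded Borel functions $\varphi_k$. So $\eta=0$.
\end{proof}

\section{Remarks on uniqueness}

The laws constructed in Theorems \ref{thm-sv} and \ref{thm-she} are equivalent to the original ones. They share with them every almost sure property, including continuity, positivity and the form of the quadratic variation. Hence no assumption of this kind, added to the mixed moments, can characterize geometric Brownian motion or the stochastic heat equation.

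An assumption on conditional laws can restore uniqueness. For instance, if \eqref{gbm} is a martingale under both $\Pb$ and an equivalent law $\widetilde\Pb$, then $\widetilde\Pb=\Pb$ by the martingale representation theorem. In a much deeper way, Tsai \cite{Tsa} characterized the critical two-dimensional stochastic heat flow by its first four moments, together with continuity, a composition law and independent increments. Our results show that, for the simpler multiplicative models considered here, a characterization by moments does need some structural assumption.

Finally, the obstruction depends on the choice of coordinates. The process $\log S$ in \eqref{gbm} generates the same $\sigma$-field as $S$, and the polynomials in its path are dense by the Wiener--It\^o decomposition. So in the Black--Scholes model the error \eqref{call} can be removed by expanding in the signature of the logarithm of the price, but not by raising the order of the signature of the price itself.

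\end{document}
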